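# Sign Designs of Small Spectral Norm beyond the Hurwitz–Radon Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_{r,n}\sqrt n$ be the least norm of a trilinear form on $\ell_2^r\times\ell_2^n\times\ell_2^n$ with coefficients $\pm1$. Hurwitz–Radon families give $K_{r,n}=1+o(1)$ for $r\le(2-\delta)\log_2 n$, whereas random signs cannot give a constant below $2$. Pellegrino and Raposo left open whether $K_{r,n}=1+o(1)$ can hold in a larger range. We show that it does hold for all $r\le(2+o(1))\log_2n$. More generally, we prove that $K_{r,n}^2\le\max\{1,\,2r/(r+2\log_2n)\}+o(1)$ whenever $r=n^{o(1)}$. Thus the constant is at most $\sqrt2+o(1)$ even when $r$ is far larger than any Hurwitz–Radon number. The construction couples a bounded number of Clifford generators to random matrices acting on overlapping tensor factors. A matching lower bound is not proved.

## I. Introduction and Preliminaries

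A *design* of order $n$ in $r$ variables is a matrix
$$M(x)=\sum_{i=1}^r x_iM_i,\qquad x\in\mathbb R^r,$$
where the *slices* $M_i$ are $n\times n$ matrices. Its norm is $\|M\|=\max_{|x|=1}\|M(x)\|$, where $|\cdot|$ is the Euclidean norm and matrices carry the operator norm. For real slices, this is the norm of the trilinear form $y^TM(x)z$.

We call $M$ a *sign design* if every entry of every slice is $\pm1$. The columns of a slice then have length $\sqrt n$, so $\|M\|\ge\sqrt n$.

**Definition 1** ([1]). The *Hilbertian Kahane–Salem–Zygmund constant* $K_{r,n}$ is the minimum of $\|M\|/\sqrt n$ over all sign designs of order $n$ in $r$ variables.

The Kahane–Salem–Zygmund inequality gives $K_{r,n}=O(1)$ for $r\le n$ (see [1], [2]). Let $\rho(n)\le2\log_2n+2$ be the Hurwitz–Radon number [3]. Pellegrino and Raposo [1] proved the following.

1. $K_{r,n}=1$ if and only if a Hadamard matrix of order $n$ exists and $r\le\rho(n)$.
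2. $K_{r,n}=1+o(1)$ if $r\le(2-\delta)\log_2n$ for a fixed $\delta>0$.
3. $K_{r,n}\ge1+c(1+\log_2n)^{-4}$ if $r\ge2\lceil\log_2(8n)\rceil$, where $c>0$ is absolute.

They left open whether the range in the second statement can be enlarged.

Two simple constructions are available outside that range. If $r\sim2\alpha\log_2n$ with $\alpha\ge1$, repeating the slices of [1] gives $K_{r,n}^2\le\lfloor\alpha\rfloor+1+o(1)$. One can also use independent random signs, but then a single slice already has norm $(2+o(1))\sqrt n$ [4]. Our main result improves on both for every $\alpha\ge1$.

**Theorem 1.** For every $\varepsilon>0$ there are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and $1\le r\le n^c$,
$$K_{r,n}^2\le\max\Big\{1,\ \frac{2r}{r+2\log_2n}\Big\}+\varepsilon. \tag{1}$$

The contributions of this paper are the following:

- We prove $K_{r,n}=1+o(1)$ for $r\le(2+o(1))\log_2n$. This includes $r=2\lceil\log_2(8n)\rceil$, so the third statement above cannot be strengthened to a constant gap.
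- We prove $K_{r,n}\le\sqrt2+o(1)$ for $r=n^{o(1)}$. For fixed accuracy, the order needed is polynomial in $r$. For Hurwitz–Radon families it is exponential.
- We interpolate between these ranges, obtaining $K_{r,n}^2\le2\alpha/(\alpha+1)+o(1)$ for $r\sim2\alpha\log_2n$ and $\alpha\ge1$.

We do not decide whether $K_{r,n}=1+o(1)$ is possible for a fixed $\alpha>1$.

Several ideas in the construction come from earlier work. The number $\sqrt2$ is the limit, as $q\downarrow-1$, of the norm $2/\sqrt{1-q}$ of the $q$-Gaussian variable of Bożejko and Speicher [5]. Approximating that variable by sums with randomly chosen commutation relations goes back to Speicher [6] and Młotkowski [7]. Random matrices on overlapping tensor factors were studied by Charlesworth and Collins [8], and their limiting norms by Chen, Garza-Vargas and van Handel [9]. Multiplication by Hadamard blocks is used to remove zeros from designs in [10] and [1]. We need estimates for sign entries that are uniform in $x$, and we prove them directly.

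We use two classical facts.

**(F1)** For every $\varepsilon>0$ there is $T(\varepsilon)$ such that every interval $[t,(1+\varepsilon)t]$ with $t\ge T(\varepsilon)$ contains the order of a Hadamard matrix. Indeed, all numbers $2^a12^b$ are Hadamard orders, and $\log_212$ is irrational.

**(F2)** There are $m$ real symmetric, pairwise anticommuting signed permutation matrices whose order is a power of two not exceeding $2^{m/2+2}$.

To obtain (F2), let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices. On $\lceil m/2\rceil$ tensor factors, take the matrices $\sigma_z^{\otimes(j-1)}\otimes\sigma_x\otimes I$ and $\sigma_z^{\otimes(j-1)}\otimes\sigma_y\otimes I$. Then *realify* them, that is, replace each entry $a+\mathbf ib$ by the block $\begin{pmatrix}a&-b\\b&a\end{pmatrix}$. Realification preserves products, real linear combinations and operator norms, and it takes Hermitian matrices to symmetric ones.

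Section II reduces the problem to sparse designs with a suitable pattern of nonzero entries. Section III constructs such designs, and Section IV bounds their norm. Section V combines them with Hurwitz–Radon families and proves Theorem 1. Section VI discusses what remains open. The Appendix proves a lemma on graphs.

## II. Patterned Designs

All groups below are finite vector spaces over $\mathbb F_2$.

**Definition 2.** Let $\lambda:\Omega\to G$ be a surjective homomorphism, and let $S\subseteq G$. An $\Omega\times\Omega$ matrix $A$ with entries in $\{0,\pm1\}$ has *pattern* $S$ if, for all $v\in\Omega$ and $g\in G$,
$$\#\{u:\ A_{uv}\ne0,\ \lambda(u-v)=g\}=\begin{cases}1,&g\in S,\\0,&g\notin S.\end{cases}$$

Matrices with disjoint patterns have disjoint supports. Hence any signed sum of such matrices has the union of their patterns as its pattern.

**Lemma 1.** Put $N=|\Omega|$ and $w=|G|$. Suppose that $A_1,\dots,A_r$ have pattern $G$, and that the design $A(x)=\sum x_iA_i$ satisfies $\|A\|^2\le\kappa w$. If $n\ge T(\varepsilon)N$, then
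$$K_{r,n}^2\le(1+\varepsilon)\kappa.$$

*Proof.* Every fibre of $\lambda$ has size $N/w$, which is a power of two. Let $F$ be block diagonal, with a Hadamard block on each fibre. Then $F^TF=(N/w)I$. Each column of $A_i$ has exactly one nonzero entry in each fibre, so every entry of $FA_i$ is $\pm1$.

By (F1) there is a Hadamard matrix $H$ of order $m$ with $n\le mN\le(1+\varepsilon)n$. The slices $H\otimes FA_i$ form a sign design whose squared norm is at most
$$m\cdot\frac Nw\cdot\kappa w\le(1+\varepsilon)\kappa n.$$
Keeping only the first $n$ rows and columns does not increase the norm. ∎

## III. Construction of Patterned Designs from Clifford Generators

Fix $0<\delta<1/2$ and put $p=1-\delta$. Let $\mathbf 1$ denote the all-ones matrix.

**Lemma 2.** There is a graph on $J=2^f\ge2$ vertices whose adjacency matrix $D$ and clique number $\omega$ satisfy
$$\omega\,\|D-p\mathbf 1\|\le\delta J. \tag{2}$$

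The proof is in the Appendix. We fix such a graph. It depends only on $\delta$.

### A. The tensor factors

Choose sets $S_1,\dots,S_J$, each of size $J$, such that
$$S_j\cap S_l=\emptyset\iff D_{jl}=1.$$
To do this, give each pair of distinct non-adjacent vertices its own common element, and pad each set with private elements. The union $\mathcal E$ of these sets has at most $J^2$ elements.

Let $d\ge J^2$ be a power of two, and put
$$\mathcal H=(\mathbb C^2)^{\otimes J}\otimes(\mathbb C^d)^{\otimes\mathcal E}.$$
We index its standard basis by $\mathbb F_2^J\times\mathbb F_d^{\mathcal E}$. On the first $J$ factors we use the anticommuting involutions
$$\gamma_j=\sigma_z^{\otimes(j-1)}\otimes\sigma_x\otimes I.$$
For a matrix $Y$ of order $d^J$, let $Y^{(j)}$ act as $Y$ on the factors in $S_j$ and as the identity on the other factors in $\mathcal E$.

### B. The slices

Let $E_{ab}$ be the matrix units of order $d^J$. For $\tau=(a,b)$ put
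$$B_\tau=\frac{1+\mathbf i}2E_{ab}+\frac{1-\mathbf i}2E_{ba}.$$
These Hermitian matrices form an orthonormal basis for the Hilbert–Schmidt inner product. In particular, $\sum_\tau B_\tau^2=d^JI$.

For independent uniform signs $\xi_{ij\tau}$, define
$$Y_{ij}=\sum_\tau\xi_{ij\tau}B_\tau,\qquad Q_i=\sum_{j=1}^J\gamma_j\otimes Y_{ij}^{(j)},\qquad 1\le i\le r. \tag{3}$$
Each entry of $Y_{ij}$ has the form $\frac12(\xi+\xi')+\frac{\mathbf i}2(\xi-\xi')$ with $\xi,\xi'\in\{\pm1\}$. It therefore lies in $\{\pm1,\pm\mathbf i\}$.

**Lemma 3.** Let $\Omega=\mathbb F_2^J\times\mathbb F_d^{\mathcal E}\times\mathbb F_2$ and $G=\mathbb F_2^f\times\mathbb F_d^J$, so that $w=|G|=Jd^J$. There is a surjective homomorphism $\lambda:\Omega\to G$ such that, for every choice of signs, the realification of each $Q_i$ has pattern $G$.

*Proof.* List the elements of $\mathbb F_2^f$ as $\beta_1,\dots,\beta_J$. Choose distinct elements $\theta_e\in\mathbb F_d$ for $e\in\mathcal E$. Define
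$$\lambda(u,a,t)=\Big(\sum_ju_j\beta_j,\ \Big(\sum_{e\in\mathcal E}\theta_e^k\,a_e\Big)_{k=0}^{J-1}\Big).$$

Fix a column of the $j$th term of $Q_i$ in (3). Its nonzero entries lie in the rows obtained by flipping $u_j$ and adding to $a$ an arbitrary vector supported on $S_j$. After realification, exactly one value of $t$ occurs for each such row, and the entry is $\pm1$.

The Vandermonde matrix $(\theta_e^k)_{e\in S_j,\,0\le k<J}$ is invertible. So the $j$th term has pattern $\{\beta_j\}\times\mathbb F_d^J$. These patterns partition $G$, which also shows that $\lambda$ is surjective. ∎

## IV. An Upper Bound on the Norm

Fix a unit vector $x\in\mathbb R^r$. Put
$$C_{j\tau}=d^{-J/2}\,\gamma_j\otimes B_\tau^{(j)},\qquad X=\frac{Q(x)}{\sqrt w}=\frac1{\sqrt J}\sum_{i,j,\tau}x_i\,\xi_{ij\tau}\,C_{j\tau}.$$
We bound the moments of $X$ using the standard creation and annihilation operators.

### A. Reduction to a Fock space

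Let $\mathcal F$ be the symmetric Fock space with one mode for each triple $(i,j,\tau)$, and let $b_{ij\tau}$ be its annihilation operators. Put $b_{j\tau}=\sum_ix_ib_{ij\tau}$. Since $|x|=1$, these are the annihilation operators of orthonormal one-particle vectors $\varphi_{j\tau}$. Thus
$$[b_{j\tau},b_{l\tau'}]=0,\qquad[b_{j\tau},b_{l\tau'}^*]=\delta_{jl}\delta_{\tau\tau'}I.$$
On the vectors of $\mathcal H\otimes\mathcal F$ with finitely many particles, define
$$L_j=\sum_\tau C_{j\tau}\otimes b_{j\tau}^*,\qquad L=\frac1{\sqrt J}\sum_{j=1}^JL_j.$$

**Lemma 4.** Suppose that $\|(L+L^*)\psi\|\le\mu\|\psi\|$ for every $\psi$ with at most $k$ particles. Then
$$\mathbb E\operatorname{tr}X^{2k}\le(\dim\mathcal H)\,\mu^{2k}.$$

*Proof.* Identify each squarefree monomial in the signs $\xi_{ij\tau}$ with the Fock basis vector having one particle in each corresponding mode. This embeds the $L^2$ space of the signs isometrically in $\mathcal F$. Let $\Pi$ be the projection onto its image.

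On this image, $\Pi(b_{ij\tau}+b_{ij\tau}^*)\Pi$ is multiplication by $\xi_{ij\tau}$. Hence $\Pi(L+L^*)\Pi$ is multiplication by $X$. A constant unit vector $v\in\mathcal H$ has no particles, and each multiplication adds at most one. Therefore $\mathbb E|X^kv|^2\le\mu^{2k}$. Summing over an orthonormal basis of $\mathcal H$ proves the lemma. ∎

### B. Commutation relations

**Lemma 5.**

(a) If $D_{jl}=1$, then $L_jL_l=-L_lL_j$ and $L_j^*L_l=-L_lL_j^*$.

(b) If $D_{jl}=0$, including the case $j=l$, then on the $m$-particle subspace
$$\|L_j^*L_l-\delta_{jl}I\|\le m/d.$$

*Proof.* In case (a), the sets $S_j$ and $S_l$ are disjoint, so $C_{j\tau}$ and $C_{l\tau'}$ anticommute. The Fock operators with index $j$ commute with those with index $l$. This proves (a).

For (b), the identity $\sum_\tau C_{j\tau}^2=I$ gives
$$L_j^*L_l-\delta_{jl}I=\sum_{\tau,\tau'}C_{j\tau}^*C_{l\tau'}\otimes b_{l\tau'}^*b_{j\tau}.$$
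On the $m$-particle subspace, the right side is a sum of $m$ copies of
$$Z=\sum_{\tau,\tau'}C_{j\tau}^*C_{l\tau'}\otimes|\varphi_{l\tau'}\rangle\langle\varphi_{j\tau}|,$$
each acting on $\mathcal H$ and one particle. It is enough to prove $\|Z\|\le1/d$.

We may replace the orthonormal basis $(B_\tau)$ by the matrix units. This only replaces each of the families $(\varphi_{j\tau})_\tau$ and $(\varphi_{l\tau})_\tau$ by another orthonormal family. After this change, $Z$ is $d^{-J}\gamma_j\gamma_l$ tensored with one operator for each $e\in\mathcal E$. Writing $E_{ab}$ now for matrix units of order $d$, these operators are as follows.

- If $e\in S_j\setminus S_l$, the operator is $\sum_{a,b}E_{ab}^*\otimes\langle ab|$. Its norm is $\sqrt d$.
- If $e\in S_l\setminus S_j$, the operator is $\sum_{a,b}E_{ab}\otimes|ab\rangle$. Its norm is $\sqrt d$.
- If $e\in S_j\cap S_l$, the operator is
$$\sum_{a,b,a',b'}E_{ab}^*E_{a'b'}\otimes|a'b'\rangle\langle ab|=\sum_{a,b,b'}E_{bb'}\otimes|ab'\rangle\langle ab|.$$
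This swaps two tensor factors, so its norm is $1$.
- For every other $e$, the operator is the identity.

With $s=|S_j\cap S_l|\ge1$, we obtain $\|Z\|=d^{-J}d^{J-s}\le1/d$. ∎

**Lemma 6.** Suppose that $\eta:=k/d\le\delta J^{-J}$. Then Lemma 4 applies with
$$\mu^2=(1+1/p)(1+7\delta).$$

*Proof.* Work on the $m$-particle subspace, where $m\le k$. Put $R_j=L_jL_j^*$ and $R=\sum_jR_j$.

**Claim: $\|R\|\le6\omega$.** Lemma 5 gives three facts:

- $\|R_j\|\le1+\eta$ for every $j$.
- $R_j$ and $R_l$ commute if $j$ and $l$ are equal or adjacent.
- $\|R_jR_l\|\le\eta(1+\eta)$ if $j$ and $l$ are distinct and non-adjacent.

Expand $R^J$ into $J^J$ words. At most $2^J\omega^J$ of them have all their letters in one clique. Each of these has norm at most $(1+\eta)^J$.

In any other word, choose two positions carrying distinct non-adjacent letters $j,l$, as close together as possible. Every letter between them is equal or adjacent to $j$. So $R_j$ can be moved next to $R_l$, and the word has norm at most $\eta(1+\eta)^J$.

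Since $R$ is positive semidefinite and $\eta J^J\le1$,
$$\|R\|^J\le(1+\eta)^J\big(2^J\omega^J+1\big)\le(6\omega)^J.$$
This proves the claim.

By Lemma 5,
$$L^*L+pLL^*=I+\frac1J\sum_{j,l}(p-D_{jl})L_lL_j^*+\Delta,\qquad\|\Delta\|\le J\eta\le\delta.$$
The row operator $(L_1,\dots,L_J)$, mapping into the $m$-particle subspace, has squared norm $\|R\|$. By (2), the middle term therefore has norm at most
$$\frac{\|D-p\mathbf 1\|\,\|R\|}{J}\le6\delta.$$

The operator $L^*L+pLL^*$ preserves the number of particles. Hence every $\psi$ with at most $k$ particles satisfies
$$\|L\psi\|^2+p\|L^*\psi\|^2\le(1+7\delta)\|\psi\|^2.$$
Finally, the Cauchy–Schwarz inequality gives
$$\|(L+L^*)\psi\|^2\le(1+1/p)\big(\|L\psi\|^2+p\|L^*\psi\|^2\big).$$
Together these two inequalities prove the lemma. ∎

### C. Designs of polynomial order

**Theorem 2.** For every $\varepsilon>0$ there is a constant $C$ with the following property. For every $r\ge1$ there are a surjective homomorphism $\lambda:\Omega\to G$ with $|\Omega|\le(2r)^C$ and real symmetric matrices $Q_1,\dots,Q_r$ of pattern $G$ such that
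$$\|Q(x)\|^2\le2(1+\varepsilon)\,|G|\,|x|^2\qquad\text{for all }x\in\mathbb R^r.$$

*Proof.* The number $\mu$ in Lemma 6 tends to $\sqrt2$ as $\delta\to0$. Choose $\delta$ so that
$$\Big(\frac{1+\delta}{1-\delta}\Big)^2\mu^2\le2(1+\varepsilon).$$
This fixes $J$. Let $d$ be the least power of two with $d\ge\max\{r^2,d_0\}$, where $d_0\ge J^2$ is a large constant depending on $\delta$. Put $k=\lceil d^{2/3}\rceil$. If $d_0$ is large enough, then $k/d\le\delta J^{-J}$.

For each fixed unit vector $x$, Lemmas 4 and 6 and Markov's inequality give
$$\Pr\big\{\|Q(x)\|>(1+\delta)\mu\sqrt w\big\}\le2^Jd^{J^2}(1+\delta)^{-2k}.$$

The unit sphere of $\mathbb R^r$ has a $\delta$-net with at most $(3/\delta)^r\le(3/\delta)^{\sqrt d}$ points. If $d_0$ is large enough, then
$$(3/\delta)^{\sqrt d}\,2^Jd^{J^2}(1+\delta)^{-2k}<1.$$
So some choice of signs satisfies $\|Q(x)\|\le(1+\delta)\mu\sqrt w$ at every point of the net. By linearity,
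$$\|Q\|\le(1+\delta)\mu\sqrt w+\delta\|Q\|,$$
which gives the required bound.

Now realify and apply Lemma 3. The order is $|\Omega|\le2^{J+1}d^{J^2}$, which is at most $(2r)^C$ for a constant $C$ depending only on $\varepsilon$. ∎

## V. Combination with Hurwitz–Radon Families

A variable carried by a Hurwitz–Radon family causes no loss in norm, but multiplies the order by about $\sqrt2$. Variables carried by Theorem 2 lose a factor of about $2$ in squared norm, but need only polynomial order. The next theorem mixes the two kinds and keeps all nonzero entries of the same size.

**Theorem 3.** Let $\varepsilon>0$ and let $a\ge1$ be an integer. There is a constant $C_1=C_1(\varepsilon,a)$ with the following property. Let $h$ be a Hadamard order with $u=h/2^a\in[1/2,1]$. For every $r\ge1$ there are a surjective homomorphism $\lambda':\Omega'\to G'$ and a design $A$ in $r$ variables, with slices of pattern $G'$, such that
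$$\|A\|^2\le2u(1+\varepsilon)|G'|,\qquad\log_2|\Omega'|\le\frac{1-u}{2u}\,r+C_1\log_2(2r).$$

*Proof.* Put $h_1=2^a-h$ and $h_2=2h-2^a$. Then $h_1+h_2=h$ and $2h_1+h_2=2^a$. Fix a nonzero $e\in\mathbb F_2^a$. Partition $\mathbb F_2^a$ into pairs $\{s_k,s_k+e\}$ for $1\le k\le h_1$ and singletons $\{s_k\}$ for $h_1<k\le h$.

Let $\nu=\lceil r/h\rceil$. We construct $\nu h$ slices, in $\nu$ blocks indexed by $t$, and keep $r$ of them. There are four ingredients.

- Theorem 2, applied with $\nu h$ variables, gives $\lambda:\Omega\to G$ and matrices $Q_{tk}$. Put $w=|G|$.
- Fact (F2) gives anticommuting matrices $\Gamma_0$ and $\Gamma_{tk}$, for $t\le\nu$ and $k\le h_1$. Index their rows and columns by a group $\Omega_0$.
- Let $W$ be the Sylvester–Hadamard matrix indexed by $G\times\mathbb F_2$. It is symmetric, and $W^2=2wI$.
- Let $P_s$ be the permutation matrix of translation by $s$ on $\mathbb F_2^a$.

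Put $\Omega'=\Omega_0\times\Omega\times(G\times\mathbb F_2)\times\mathbb F_2^a$ and $G'=G\times\mathbb F_2^a$. Define
$$\lambda'\big(v_0,v,(g,b),s\big)=\big(\lambda(v)+g,\ s+be\big)$$
and
$$V_{tk}=\begin{cases}\Gamma_{tk}\otimes I\otimes W\otimes P_{s_k},&k\le h_1,\\[2pt]\Gamma_0\otimes Q_{tk}\otimes I\otimes P_{s_k},&k>h_1.\end{cases}$$
The pattern of $V_{tk}$ is $G\times\{s_k,s_k+e\}$ in the first case and $G\times\{s_k\}$ in the second. For each $t$, these patterns partition $G'$. If $H$ is a Hadamard matrix of order $h$, it follows that every slice
$$A_{ti}=\sum_{k=1}^hH_{ki}V_{tk},\qquad t\le\nu,\quad i\le h,$$
has pattern $G'$.

To bound the norm, write $A(x)=\sum_{t,k}y_{tk}V_{tk}$, where $y_{tk}=\sum_iH_{ki}x_{ti}$. Then $|y|^2=h|x|^2$.

The matrices $P_s$ are commuting symmetric involutions. On each of their joint eigenspaces, $A(x)$ acts as
$$\Gamma(y')\otimes I\otimes W+\Gamma_0\otimes Q(y'')\otimes I. \tag{4}$$
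Here $y'$ and $y''$ consist, up to signs, of the coordinates of $y$ with $k\le h_1$ and $k>h_1$ respectively, and $\Gamma(y')=\sum y'_{tk}\Gamma_{tk}$.

The two terms in (4) are symmetric and anticommute. So the square of (4) is
$$2w|y'|^2I+I\otimes Q(y'')^2\otimes I.$$
By Theorem 2,
$$\|A(x)\|^2\le2(1+\varepsilon)w|y|^2=2(1+\varepsilon)wh|x|^2=2u(1+\varepsilon)|G'|\,|x|^2.$$

Finally, (F2) gives $\log_2|\Omega_0|\le(\nu h_1+1)/2+2$, and
$$\nu h_1\le\frac{1-u}{u}\,r+2^a.$$
Also $w\le|\Omega|\le\big(2(r+2^a)\big)^C$. These estimates give the bound on $|\Omega'|$. ∎

*Proof of Theorem 1.* Fix $\varepsilon>0$, and choose $a\ge1$ with $2^{a-1}\ge T(\varepsilon)$. Put
$$u_*=\max\Big\{\frac12,\ \frac r{r+2\log_2n}\Big\}.$$
Then $\dfrac{1-u_*}{2u_*}\,r\le\log_2n$.

If $(1+\varepsilon)(u_*+\varepsilon)\ge1$, take $h=2^a$, so that $u=1$. Otherwise, use (F1) to choose a Hadamard order $h$ with
$$u_*+\varepsilon\le u=h/2^a\le(1+\varepsilon)(u_*+\varepsilon)<1.$$
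In the second case, $u\ge(1+\varepsilon)u_*$. So in both cases
$$u\le(1+\varepsilon)(u_*+\varepsilon),\qquad\frac{1-u}{2u}\,r\le\frac{\log_2n}{1+\varepsilon}.$$

The design of Theorem 3 therefore has order
$$N\le n^{1/(1+\varepsilon)}(2r)^{C_1}.$$
Put $c=\varepsilon/\big(2C_1(1+\varepsilon)\big)$. For all sufficiently large $n$ and all $r\le n^c$, we have $n\ge T(\varepsilon)N$. Lemma 1 now gives
$$K_{r,n}^2\le2(1+\varepsilon)^2u\le2(1+\varepsilon)^3(u_*+\varepsilon).$$
Since $u_*\le1$, the right side tends to $2u_*$ uniformly as $\varepsilon\to0$. Replacing $\varepsilon$ by a smaller number proves (1). ∎

**Example 1.** The table lists limiting values of $\|M\|^2/n$ when $r\sim2\alpha\log_2n$ and $r=n^{o(1)}$.

| $\alpha$ | $1$ | $2$ | $3$ | $\to\infty$ |
|---|---|---|---|---|
| Repeated slices from [1] | $2$ | $3$ | $4$ | $\infty$ |
| Independent random signs | $\ge4$ | $\ge4$ | $\ge4$ | $\ge4$ |
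| Theorem 1 | $1$ | $\le4/3$ | $\le3/2$ | $\le2$ |

**Remark 1.** The best rank-one approximation ratio of $\mathbb R^{r\times n\times n}$ is the least ratio of spectral norm to Frobenius norm of a nonzero tensor. For $r\le n$ it is at least $1/\sqrt{rn}$, with equality exactly when $r\le\rho(n)$ [11]. A sign design has Frobenius norm $n\sqrt r$. So Theorem 1 shows that this lower bound is attained to within a factor $\sqrt2+o(1)$ for all $r=n^{o(1)}$.

## VI. Discussion

Exact anticommutation of $r$ involutions forces exponential order. The designs above use anticommutation only for most pairs among a bounded number of terms. The remaining pairs share a tensor factor, which gives the bound $\|R\|\le6\omega$ in Lemma 6. This is what brings the constant down from $2$ to $\sqrt2$.

The main question left open is whether (1) is asymptotically an equality. This would follow if every design of order $n$ with $\|M\|\le1$ satisfied
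$$\frac1n\sum_{i=1}^r\operatorname{tr}(M_i^*M_i)\le\frac r2+\log_2n+o(r).$$
We have not proved this inequality. It would show, in particular, that $(2+o(1))\log_2n$ is the exact threshold for $K_{r,n}=1+o(1)$.

A second question concerns $r$ comparable to $n$. Our construction uses many tensor factors, each of dimension larger than $r$, and so gives no information in that range.

## Appendix: Proof of Lemma 2

Let $J$ be a large power of two. Include each edge independently with probability $p$.

Put $t=\lceil3\log J/\log(1/p)\rceil+1$. The expected number of cliques of size $t$ is at most
$$\big(Jp^{(t-1)/2}\big)^t\le J^{-t/2}.$$
Hence $\omega<t$ with probability tending to one.

The matrix $D_0=D-p(\mathbf 1-I)$ has zero diagonal. Its entries above the diagonal are independent, have mean zero and are bounded by one. A closed walk $(j_1,j_2,j_3,j_4)$ contributes to $\mathbb E\operatorname{tr}D_0^4$ only if $j_1=j_3$ or $j_2=j_4$. So $\mathbb E\operatorname{tr}D_0^4\le2J^3$. By Markov's inequality, with probability at least $3/4$,
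$$\|D-p\mathbf 1\|\le(8J^3)^{1/4}+1.$$

For large $J$, some graph satisfies both estimates. For that graph, $\omega\|D-p\mathbf 1\|=O_\delta(J^{3/4}\log J)$, which is at most $\delta J$ once $J$ is large enough. ∎
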